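\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Random processes with immigration driven by interacting clocks:\\
convergence to stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finitely many clocks run side by side. Whenever one of them rings, a
finite-valued mode is updated, some clocks are restarted with independent
durations whose laws depend on the transition, and an immigrant starts a
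random process. The mode is then a generalized semi-Markov process. Assume that
the laws of the durations are continuous and have finite means. We prove that,
under Cram\'er's condition, every such system converges to stationarity from
every initial state, and so does the associated process with immigration in the
$J_1$-topology. No densities, irreducibility or conditions on the supports are
needed. In contrast to Blackwell's renewal theorem, nonlattice laws are not
enough: we construct six clocks with continuous laws on $(0,2)$ for which even
the time averages of the state probabilities diverge, from almost every initial
state.
\end{abstract}

\section{Introduction}

Let $S_1<S_2<\ldots$ be random epochs, and let $X_1,X_2,\ldots$ be random
processes which vanish on $(-\infty,0)$ and have paths in the Skorokhod space
$D(\R)$. The superposition
\begin{equation}\label{Y}
Y(t):=\sum_{n\ge1}X_n(t-S_n),\qquad t\in\R,
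\end{equation}
is a \emph{random process with immigration}. Iksanov, Marynych and Meiners
\cite{IMM} gave conditions under which $Y(t+\cdot)$ approaches a stationary
process when the epochs form a renewal process. Marynych \cite{Mar} allowed
$X_n$ to depend on $S_{n+1}-S_n$. Both results rest on Blackwell's theorem
\cite{Bla}: seen from a remote time, a nonlattice renewal process with finite
mean looks stationary.

Immigration epochs are often not renewal epochs. They may be the departures from
a queueing network, or the arrivals admitted to a system of finite capacity.
Such epochs are produced by several clocks which start, cancel and retune one
another. The standard model for this is the generalized semi-Markov process of
Matthes \cite{Mat}. We ask whether Blackwell's theorem, and with it the theorem
of \cite{IMM}, survives an arbitrary finite-state interaction of this kind.

Whitt \cite{Whi} proved that an invariant probability measure exists if the
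clock laws are continuous and have finite means. The general ergodic theorems
known to us assume considerably more. Haas \cite{Haas} and Glynn and Haas
\cite{GH} treat irreducible systems whose clock laws have density components
that are positive on an interval $(0,\bar x)$. Br\'azdil, Kr\v{c}\'al,
K\v{r}et\'{\i}nsk\'y and \v{R}eh\'ak \cite{BKKR} obtain limiting frequencies
when each random duration has a positive continuous density on an interval. They
also show that two deterministic clocks can destroy these frequencies.

We work under Whitt's assumptions and obtain two results. Convergence always
holds if the clock laws satisfy Cram\'er's condition, even when all their
convolution powers are singular (Theorem \ref{main}). Under Whitt's assumptions
alone it can fail, even in the Ces\`aro sense (Theorem \ref{counter}). For one
renewal process Cram\'er's condition only affects the rate of convergence. For
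interacting clocks, dropping it can destroy the limit.

\section{Main results}

\subsection{Systems of clocks}

Fix $d\in\N$, put $[d]:=\{1,\ldots,d\}$, and let $\mathcal A$ be a finite set of
\emph{modes}. For $a\in\mathcal A$ and $i\in[d]$ let $p(\cdot\,|\,a,i)$ be a
distribution on $\mathcal A$. A \emph{transition} is a triple $e=(a,i,b)$ with
$p(b\,|\,a,i)>0$. It comes with a set $R_e\subset[d]$ containing $i$ and with
laws $F_{e,j}$, $j\in R_e$, on $(0,\infty)$. Let $\mathcal F$ be the finite
family of these laws. Throughout, except for the approximating systems in
Section \ref{seccounter},
\begin{equation}\label{A}
\text{every }F\in\mathcal F\text{ is continuous and has finite mean.}
\end{equation}

A \emph{configuration} is a pair $x=(a,\tau)\in\mathcal A\times\R^d$ with
distinct $\tau_1,\ldots,\tau_d$. Here $\tau_j$ is the time at which clock $j$ is
due. The clock $i$ with the smallest $\tau_i$ rings, the mode changes to $b$ with
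probability $p(b\,|\,a,i)$, and each clock $j\in R_{(a,i,b)}$ is restarted:
$\tau_j$ is replaced by $\tau_i$ plus an independent \emph{duration} with law
$F_{(a,i,b),j}$. Then the step is repeated. By \eqref{A} there are a.s.\ no ties.
We let the $n$th ring read the new mode and the durations from an array
$\zeta=(b_{n,a,i},\xi_{n,e,j})$ of independent variables with the appropriate
laws.

Let $\X$ be the set of configurations and $\X_+$ the subset with
$\tau\in(0,\infty)^d$. Under $\PP_x$ the system starts at time $0$ from
$x\in\X_+$. The mode $a(t)$ and the residual times $r_j(t):=\tau_j(t)-t$ form a
right-continuous Markov process
\[
Z(t):=(a(t),r(t))
\]
on $\X_+$, with transition function $P_t$. An inactive clock is modelled by one
whose ring only restarts it, say with an exponential duration. Thus every
finite-state generalized semi-Markov process with unit speeds and laws as in
\eqref{A} is included.

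Let $S_n$ and $e_n$ be the time and the transition of the $n$th ring. To each
transition $e$ attach a random element $X^e$ of $D(\R)$ vanishing on
$(-\infty,0)$; it may be identically zero. Take copies $X_{n,e}$ of $X^e$,
independent of each other and of the clocks, and define $Y$ by \eqref{Y} with
$X_n:=X_{n,e_n}$. If $\pi$ is a stationary law of $Z$, let $Y^\pi$ be the same
sum taken over all rings of the two-sided stationary process with marginal $\pi$.

\subsection{Moves, ancestors and classes}

Write $|\cdot|$ for the maximum norm and $x+u:=(a,\tau+u)$ for $u\in\R^d$.
Configurations with different modes are regarded as far apart. The
\emph{translates} of $x$ are the points $x+s\one$, $s\in\R$, where
$\one=(1,\ldots,1)$.

An \emph{itinerary} $I=(e_1,\ldots,e_n)$, $n\ge1$, is a sequence of transitions
in which each starts from the mode in which its predecessor ends. A vector of
durations for $I$ is $w=(w_{k,j})_{k\le n,\,j\in R_{e_k}}$, where $w_{k,j}$ is
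always understood to be a positive point of the support of $F_{e_k,j}$. Let $Q_I$
be the product of these laws.

Regard each restarted clock as a child of the clock that has just rung. Then each
clock $j$ present after $I$ has an \emph{ancestor} $\alpha_I(j)$ among the
initial clocks. Formally, $\alpha_I=\alpha_{e_1}\circ\cdots\circ\alpha_{e_n}$,
where $\alpha_{(a,i,b)}$ maps $R_{(a,i,b)}$ to $i$ and fixes all other indices.
The durations along the chain of descent from $\alpha_I(j)$ to $j$ form the
\emph{line} of $j$, and $V_I(w)_j$ denotes their sum. Clocks with different
ancestors have disjoint lines. Following $I$ from $x=(a,\tau)$ with durations $w$
leads to
\begin{equation}\label{Phi}
\Phi_I(x,w):=(b,\ \tau\circ\alpha_I+V_I(w)),
\end{equation}
where $b$ is the last mode of $I$. The \emph{rank} of $I$ is the number of
elements of $\alpha_I([d])$. The rank of a concatenation does not exceed the rank
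of either part.

Call $(I,w)$ a \emph{move} from $x$ if it obeys the dynamics: $I$ starts from the
mode of $x$, no ties occur, and it is always the earliest clock that rings. These
are finitely many strict inequalities, so
\begin{equation}\label{open}
(I,w')\text{ is a move from }x'\text{ whenever }(x',w')\text{ is close enough to }(x,w).
\end{equation}
A nonempty closed subset of $\X$ is \emph{invariant} if it contains all
translates of its points and the endpoints of all moves from its points. A
\emph{class} is a minimal invariant set. Its \emph{rank} is the least rank of a
move from one of its points. Distinct classes are disjoint, and $Z$ a.s.\ never
leaves a class. Classes and ranks depend on the laws in $\mathcal F$ only through
their supports.

\subsection{Convergence and divergence}

Let $\widehat F$ be the characteristic function of $F$. Cram\'er's condition reads
\begin{equation}\label{cramer}
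\limsup_{|\theta|\to\infty}|\widehat F(\theta)|<1\qquad\text{for all }F\in\mathcal F.
\end{equation}

\begin{thm}\label{main}
Assume \eqref{A}.
\begin{itemize}
\item[(a)] There are finitely many classes $C_1,\ldots,C_m$, and from every
$x\in\X_+$ the process $Z$ enters one of them a.s.
\item[(b)] Suppose that \eqref{cramer} holds, or that all classes have rank one.
Then $C_k$ carries exactly one stationary law $\pi_k$, and for every $x\in\X_+$
the law of $Z(t)$ converges weakly, as $t\to\infty$, to
\[
\pi^x:=\sum_{k=1}^m\PP_x\{Z\text{ enters }C_k\}\,\pi_k .
\]
\item[(c)] Suppose, in addition to the assumptions of \textup{(b)}, that
\begin{equation}\label{dri}
\sum_{k\ge0}\E\Big[\sup_{u\in[k,k+1]}|X^e(u)|\wedge1\Big]<\infty
\qquad\text{for every }e.
\end{equation}
Then, for every $x\in\X_+$, the series defining $Y^{\pi^x}$ converges locally
uniformly a.s., and $Y(t+\cdot)\Rightarrow Y^{\pi^x}$ as $t\to\infty$ in $D(\R)$
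with the $J_1$-topology.
\end{itemize}
\end{thm}

\begin{thm}\label{counter}
There are a system with six clocks, sixteen modes and continuous laws on $(0,2)$,
and a set $\mathcal A_1$ of modes, such that for every $a$ and Lebesgue-almost
every $\tau\in(0,2)^6$, with $x=(a,\tau)$,
\[
\liminf_{T\to\infty}\frac1T\int_0^T\PP_x\{a(t)\in\mathcal A_1\}\,dt\le\frac13,
\qquad
\limsup_{T\to\infty}\frac1T\int_0^T\PP_x\{a(t)\in\mathcal A_1\}\,dt\ge\frac23 .
\]
Moreover, each $X^e$ can be chosen to be either $0$ or $\one_{[0,1)}$ so that
$Y(t)$ converges in distribution for none of these $x$.
\end{thm}

\begin{rem}
The main step towards Theorem \ref{main} is Lemma \ref{density}: clocks without a
common ancestor have a joint density. There are exponentially many itineraries,
and the system might select those along which no smoothing takes place. We show
that the rounded durations determine the itinerary up to a list of arbitrarily
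small exponential growth rate. Given the rounded durations, Cram\'er's condition
still yields smoothing at an exponential rate which does not depend on the mesh.
\end{rem}

\begin{rem}
Several devices are borrowed. Weak limits of characters (Lemma \ref{local}) are a
standard tool in the harmonic analysis of measures \cite{HMP}. The counting of
itineraries is related to the zero entropy of piecewise isometries \cite{Buz},
and \eqref{LY} is an inequality of Lasota--Yorke type \cite{LY}. Well separated
clock readings are used in \cite{BKKR}. The treatment of two-sided processes
combines Doeblin's classical counting argument with the extreme point theory of
\cite{Dyn}. Theorem \ref{counter} is proved by successive approximation in the
manner of \cite{AK}, with two alternating scales as in \cite{Fay}. For
non-uniqueness of stationary laws of random walks on tori, see \cite{Czu}.
\end{rem}

\section{Discussion of the assumptions of Theorem \ref{main}}

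Finite means are needed already for one clock, and continuity excludes ties.
Condition \eqref{dri} is the direct Riemann integrability condition of the
functional limit theorem in \cite{IMM}; see Section 3 there.

Condition \eqref{cramer} holds for every law with an absolutely continuous
component, and also for many singular laws, such as the Cantor law. For a single
clock with the Cantor law, $r(t)$ has a singular law for every $t$, while the
limit has a density. So convergence in total variation is false in general.
Theorem \ref{counter} shows that \eqref{cramer} cannot be omitted. It does not
say that \eqref{cramer} is necessary for a given system. We do not treat
state-dependent clock speeds, which are allowed in \cite{GH,Haas}, or infinitely
many modes.

Several classes occur even in familiar systems with densities.

\begin{example}
Consider a loss system with two servers, inter-arrival times uniform on
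$[1,1.01]$ and service times uniform on $[3.4,3.6]$. Each service covers exactly
three further arrivals. One possible regime admits the customers with numbers
$0,1$ modulo $4$, and another admits those with numbers $0,2$ modulo $4$. Each
regime persists forever, so the limit depends on the initial state.
\end{example}

\section{Applications}

\begin{example}
Take a closed queueing network, or an open one with finite buffers and renewal
inputs. Allow finitely many customer types, any numbers of servers, blocking, and
non-preemptive scheduling and routing which depend on the current ordered
contents of the queues. These contents form the mode. If the service and
inter-arrival laws satisfy \eqref{A} and \eqref{cramer}, then the queue lengths
converge in distribution from every initial state. There is no need for a
regeneration state of the kind used for closed networks in \cite{KM}.
\end{example}

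\begin{example}
In the loss system $GI/GI/s/0$, restart the inactive clocks of idle servers at
every arrival. Eventually all clocks descend from the arrival clock, so every
class has rank one. Hence the number of busy servers converges in distribution
under \eqref{A} alone. The same holds for any admission rule based on the number
of busy servers.
\end{example}

\begin{example}
In either example, let each admitted or departing customer start a copy of a
process $X$. Theorem \ref{main}(c) applies if $X$ is absorbed at $0$ after a time
with finite mean. This covers a downstream infinite-server queue with integrable
service times, and branching processes with integrable extinction times. It also
applies to the shot noise response $X(t)=\eta e^{-t}$, $t\ge0$, if
$\E\log^+|\eta|<\infty$.
\end{example}

\section{Proof of Theorem \ref{main}}

We need seven lemmas. The first gives tightness, the next two describe the
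classes, and the last four produce densities. Put
\[
\overline F(y):=\max_{F\in\mathcal F}F(y,\infty),\qquad
\omega(h):=\max_{F\in\mathcal F}\sup_yF[y,y+h].
\]
By \eqref{A}, $\overline F$ is integrable and $\omega(0+)=0$. Let $\mathcal G_t$
be the $\sigma$-field generated by the path of $Z$ up to time $t$.

\begin{lemma}\label{basic}
There are constants $\Lambda,c_0,K_0>0$ such that the following holds for all $x$.
\begin{itemize}
\item[(i)] Given $\mathcal G_s$, the number of rings in $(s,s+1]$ has a uniformly
bounded exponential moment. For $T\ge1$, the number of rings in $(s,s+T]$ has
conditional mean at most $\Lambda T$ and exceeds $\Lambda T$ with conditional
probability at most $e^{-c_0T}$.
\item[(ii)] For $t\ge\max_jr_j(0)$, $j\ne l$, $y\in\R$ and $h,M>0$,
\begin{gather*}
\PP_x\{r_j(t)>M\}\le K_0\sum_{k\ge0}\overline F(M+k),\\
\PP_x\{|r_j(t)-y|\le h\}+\PP_x\{|r_j(t)-r_l(t)-y|\le h\}
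\le K_0\sum_{k\ge0}\big(\overline F(k)\wedge\omega(2h)\big).
\end{gather*}
\end{itemize}
\end{lemma}

\begin{proof}
Put $n(\kappa,M):=d(\lceil M/\kappa\rceil+2)$. Among that many consecutive rings,
some clock rings at least $\lceil M/\kappa\rceil+2$ times. Therefore
\begin{equation}\label{span}
n(\kappa,M)\text{ consecutive rings which draw only durations}\ge\kappa
\text{ span a time}>M.
\end{equation}
For small $\kappa$, each ring draws only such durations with conditional
probability at least $1/2$. So the number of rings in a unit interval has a
uniform geometric tail, and (i) follows by the exponential Markov inequality.

In (ii), all clocks running at $t$ were started after time $0$. One that was
started in $(t-k-1,t-k]$ has a duration exceeding $k$, and exceeding $M+k$ if its
residual time exceeds $M$. The other two events also force a duration into an
interval of length $2h$ which is determined by the past and by the other
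durations drawn at the same ring. For the last event, use the later started of
the two clocks. Now sum over rings, using (i).
\end{proof}

The bounds in (ii) vanish as $M\to\infty$ and $h\to0$. Hence there are compact
subsets of $\X_+$ which contain $Z(t)$ with probability as close to one as
desired, uniformly in $x$ and $t\ge\max_jr_j(0)$.

An \emph{eternal law} is the law of a Markov process $(Z(t))_{t\in\R}$ with
transition function $P_t$ whose marginals form a tight family on $\X_+$. Starting
from time $s$ and letting $s\to-\infty$, we see that under an eternal law every
running clock was started at a finite time, and that Lemma \ref{basic} holds at
all times with the same constants.

We next construct paths that stay away from ties. All but countably many points
of the support of a continuous law are limits of support points from both sides.
For each $F$ fix a set $W_F$ of $d$ such points. Choose $\eta>0$ so that the
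points of each $W_F$ are more than $10\eta$ apart, and let $\bar w$ be the largest
of all these points. Let $\mathcal K$ be the set of configurations with
$5\eta\le|\tau_j-\tau_l|\le\bar w$ for all $j\ne l$. It is compact modulo
translations.

When a clock is restarted, each of the other $d-1$ coordinates is at distance
less than $5\eta$ from at most one of the $d$ due times offered by $W_F$.
Choosing the durations one at a time, we can thus keep every new coordinate at
distance at least $5\eta$ from the others. The ring times then tend to infinity.
Once all initial clocks have been replaced, the path stays in $\mathcal K$. An
infinite sequence $x_0,x_1,\ldots$ in $\mathcal K$, linked by one-step moves with
durations from the sets $W_F$, is called a \emph{guide}.

We have shown that every invariant set contains a guide, and so meets
$\mathcal K$. By compactness and Zorn's lemma it contains a class. By
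\eqref{open}, the closure $\mathcal R(x)$ of the set of translates of endpoints of
moves from $x$ is invariant. In particular, $\mathcal R(x)=C$ if $x$ belongs to
the class $C$.

\begin{lemma}\label{steer}
Let $(x_n)$ be a guide, let $I_n$ be the itinerary of its first $n$ steps, and let
$|u|,|u'|\le\eta$ and $\eps>0$. For all large $n$ there is $w$ such that
$(I_n,w)$ is a move from every point within $\eta$ of $x_0+u$, and
$\Phi_{I_n}(x_0+u,w)$ is within $\eps$ of $x_n+u'\circ\alpha_{I_n}$.
\end{lemma}

\begin{proof}
For each $z\in W_F$ fix positive support points $z^-<z<z^+$ within $\eps$ of $z$.
Start from $x_0+u$ and follow the transitions of the guide, with
$x_k+u'\circ\alpha_{I_k}$ as the target after $k$ steps. If the ringing clock is
more than $\eps$ away from its target, replace each duration $z$ of the guide by
that one of $z^\pm$ which reduces the discrepancy. Otherwise use $z$. Along a line
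the discrepancy never changes sign, and it decreases by at least a fixed amount
per duration until it is at most $\eps$. The lengths of all lines tend to
infinity, because the ring times do and the durations are bounded.

Each coordinate of our path deviates from the guide by an amount between the
corresponding coordinates of $u\circ\alpha_{I_k}$ and $u'\circ\alpha_{I_k}$, hence
by at most $\eta$. By \eqref{Phi}, moving the starting point by at most $\eta$
adds at most $\eta$. Since $4\eta<5\eta$, the order of the coordinates is always
that of the guide.
\end{proof}

\begin{lemma}\label{star}
Let $C$ be a class of rank $D$. From every point of $C$ there is a move of rank
$D$. Further, there are $x^*\in C$, a move $(I^*,w^*)$ of rank $D$ from $x^*$, an
open ball $O^*$ centred at $x^*$ and a bounded neighbourhood $N^*$ of $w^*$ such
that:
\begin{itemize}
\item[(i)] for all $y\in O^*$ and $w\in N^*$, $(I^*,w)$ is a move from $y$ which
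ends in $C$;
\item[(ii)] for each $x\in C$ there is $\varrho(x)>0$ such that, for every
$\eps>0$, some $(I,w)$ is a move from all points within $\varrho(x)$ of $x$ and
takes $x$ to within $\eps$ of a translate of $x^*$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{open}, some move of rank $D$ is available from an open,
translation-invariant set that meets $C$. This set can be reached from every
$x\in C$, since $\mathcal R(x)=C$. The concatenation has rank $D$.

Take a guide $(x_n)$ in $C$. Along a subsequence, translates of $x_n$ converge to
some $x^*\in C\cap\mathcal K$, and $\alpha_{I_n}$ equals a fixed map $\alpha$.
Lemma \ref{steer} with $u=0$ gives
\begin{equation}\label{flat}
x^*+u'\circ\alpha\in C\qquad\text{whenever }|u'|\le\eta.
\end{equation}
Let $(I^*,w^*)$ be a move of rank $D$ from $x^*$, and put
$J^*:=\alpha_{I^*}([d])$. It is also a move from $x_n$ for large $n$ in the
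subsequence. The concatenation $I_nI^*$ has rank at least $D$, so $\alpha$ is
injective on $J^*$. Hence every $y$ near $x^*$ agrees on $J^*$ with a point
$y'\in C$ of the form \eqref{flat} that is at least as close to $x^*$. Since
$\Phi_{I^*}(y,w)=\Phi_{I^*}(y',w)$, (i) follows from \eqref{open}.

For (ii), fix a move that takes $x$ to within $\eta$ of a translate of $x_0$. It is
a move from all points within some $\varrho(x)\le\eta$ of $x$. Continue it by Lemma
\ref{steer} with $u'=0$ and with $n$ large in the subsequence.
\end{proof}

The next lemma says that conditioning on a partition does not weaken Cram\'er's
condition, however fine the partition is.

\begin{lemma}\label{local}
Let $\rho:=\limsup_{|\theta|\to\infty}|\widehat F(\theta)|$. Let $J$ run over the
cells of positive mass of a countable Borel partition of $\R$, and put
$F_J:=F(\cdot\,|\,J)$. Then
\[
\limsup_{|\theta|\to\infty}\sum_JF(J)\,|\widehat{F_J}(\theta)|^2\le\rho .
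\]
\end{lemma}

\begin{proof}
Let $|\theta_n|\to\infty$. Along a subsequence the functions $e^{i\theta_ny}$
converge weakly in $L^2(F)$ to some $\chi$, and
$\|\chi\|_2^2=\lim_k\lim_n\widehat F(\theta_n-\theta_k)\le\rho$. By dominated
convergence the sum tends to $\sum_JF(J)|\int\chi\,dF_J|^2$, which is at most
$\|\chi\|_2^2$.
\end{proof}

From now on fix $M\in\N$ such that $16d\Lambda\int_{(M,\infty)}y\,F(dy)\le1$ for
all $F\in\mathcal F$. Divide a time interval of length $T\in M\N$ into
\emph{windows} of length $M$. A window is \emph{fresh} if all residual times at its
left endpoint are at most $M$. The interval is \emph{calm} if at least half of its
windows are fresh. For $T_0\in M\N$ put $T_j:=2^jT_0$.

\begin{lemma}\label{calm}
The probability that all intervals $[-2T_j,-T_j]$, $j\ge0$, are calm tends to one
as $T_0\to\infty$, uniformly over eternal laws.
\end{lemma}

\begin{proof}
The probability that a duration exceeding $s/2$ is drawn at some time $-s\le-T_0$
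is at most $d\Lambda\sum_{k\ge T_0}\overline F(k/2)$, which tends to zero. Discard
this event, and let $T=T_j$. Every clock running during $[-2T,-T]$ was then started
in $(-5T,-T]$, with a duration of at most $2T$. A duration $\xi$ prevents at most
$(\xi/M)\one_{\{\xi>M\}}$ windows from being fresh. So if $[-2T,-T]$ is not calm,
the sum of $\xi\one_{\{M<\xi\le2T\}}$ over the durations drawn in $(-5T,-T]$
exceeds $T/2$.

Stop this sum after $4\Lambda T$ rings, which changes it with probability at most
$e^{-4c_0T}$. The conditional means of its terms add up to at most $T/4$. The
compensated sum has variance at most $4d\Lambda Tv(2T)$, where
$v(z):=\sum_F\int_0^zy^2F(dy)$. By Chebyshev's inequality it exceeds $T/4$ with
probability at most $64d\Lambda v(2T)/T$. Finally,
\[
\sum_{j\ge0}\frac{v(2T_j)}{T_j}\le\sum_F\int\Big(\frac{2y^2}{T_0}\wedge4y\Big)F(dy)\to0,
\qquad T_0\to\infty. \qedhere
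\]
\end{proof}

Below, $\iota$ and $\iota'$ denote injections of $[D]$ into $[d]$, so that
$r\circ\iota\in\R^D$. We write $\alpha_{s,t}$ for the ancestor map of the itinerary
followed during $(s,t]$; it is the identity if there is no ring.

\begin{lemma}\label{block}
Assume \eqref{cramer}. There are $c,c',\theta_0>0$ with the following property. For
all large $T\in M\N$ there are an event $H_T$, determined by the path on $[0,T]$,
and finite measures $\Gamma_T$ on $\R^D$, one for each $D\le d$, such that for all
$x$ and $\iota'$
\begin{gather}
\PP_x\big(\{[0,T]\text{ is calm}\}\setminus H_T\big)\le e^{-c'T},\label{b1}\\
\sum_\iota\PP_x\{H_T,\ \alpha_{0,T}\circ\iota=\iota',\
r(T)\circ\iota-r(0)\circ\iota'\in\cdot\,\}\le\Gamma_T,\label{b2}\\
\Gamma_T(\R^D)\le e^{cT},\qquad
|\widehat{\Gamma_T}(\theta)|\le e^{-2cT}\quad\text{for }|\theta|>\theta_0.\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
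Choose $\gamma\in(0,1)$ and $\beta\in(0,1/2)$ so that all the upper limits in
\eqref{cramer} are smaller than $\gamma^2(1-2\beta)$. Choose $\kappa>0$ with
$F[2\kappa,1/\kappa]\ge1-\beta$ for all $F$. Put
\[
q:=\beta^{\,d\,n(\kappa,M)},\qquad c_1:=\frac q{4M},\qquad
c:=\frac{c_1}3\log\frac1\gamma .
\]
These constants do not depend on the mesh $\delta\in(0,\kappa]$, which is chosen in
Step 2. The \emph{cells} are the intervals $[k\delta,(k+1)\delta)$. Let $\bar\zeta$
be the array $\zeta$ with all durations rounded down to $\delta\Z$.

\smallskip\noindent\emph{Step 1: all lines are rich.}
A \emph{selection} assigns to each $F$ a union $G_F$ of cells meeting
$[2\kappa,1/\kappa]$, with $F(G_F)\ge\beta$. There are finitely many selections. A
duration with law $F$ is \emph{selected} if it lies in $G_F$. Call an itinerary
\emph{rich} if, for every selection, each of its $d$ lines contains at least $c_1T$
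selected durations when these are read from $\zeta$. Whether a given itinerary is
rich depends only on $\bar\zeta$.

Fix a selection. Selected durations are at least $\kappa$. So by \eqref{span}, given
the past at the start of a window, all durations drawn in the window are selected
with probability at least $q$. In a fresh window every clock is restarted, so every
line gains a duration there. A calm interval has at least $T/(2M)$ fresh windows.
Compare with a binomial variable, and sum over the selections. It follows that the
probability that $[0,T]$ is calm and its itinerary is not rich is exponentially
small in $T$, uniformly in $x$.

\smallskip\noindent\emph{Step 2: a short list of itineraries.}
Choose $L\in\N$ large and $\eps>0$ small, so that for large $T$
\begin{equation}\label{count}
(L+1)^{d\Lambda T/L}\sum_{k\le\eps T}\binom{\lfloor\Lambda T\rfloor}kd^k\le e^{cT/2}.
\end{equation}
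Then choose $\delta$ so that $h:=(L+1)\delta<1$ and $\Lambda d^4\omega(2h)<\eps/2$.
Call a ring \emph{doubtful} if another clock is due within time $h$ after it. Each
doubtful ring destroys a pair of running clocks whose due times are within $h$ of
each other. There are at most $d^2$ such pairs initially. A ring creates at most
$d^2$ of them, and it creates any with conditional probability at most
$d^2\omega(2h)$. Hence, outside an event of exponentially small probability,
$(0,T]$ contains at most $\Lambda T$ rings, of which at most $\eps T$ are doubtful.
Let $H_T$ be the event that this holds and that the itinerary is rich. Then
\eqref{b1} follows.

On $H_T$ the itinerary can be recovered from $\bar\zeta$ and the following data:
\begin{itemize}
\item the initial mode, the number of rings, and the numbers $r_j(0)\wedge(T+1)$
rounded down to $\delta\Z$;
\item the positions of the doubtful rings, and the clocks that ring at them;
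\item after every $L$ rings, $d$ corrections from $\{0,\delta,\ldots,L\delta\}$.
\end{itemize}
Indeed, truncation at $T+1$ does not affect the rings in $(0,T]$. Run the dynamics
with rounded values. Each ring adds less than $\delta$ to the largest error in the
due times, and the corrections restore the rounded true values. So all errors stay
in $[0,h)$, and at a ring that is not doubtful the computed due times identify the
correct clock.

The first item has polynomially many values in $T$, and the other two are counted
by \eqref{count}. Decode all possible data, and keep the rich itineraries. For large
$T$ this gives a list $\mathcal L(\bar\zeta)$ of at most $e^{cT}/d!$ rich
itineraries. The list does not depend on $x$, and on $H_T$ it contains the true
itinerary.

\smallskip\noindent\emph{Step 3: the measure $\Gamma_T$.}
Let $w_I$ be the durations for $I$ read from $\zeta$. Define
\[
\Gamma_T(A):=\E\sum_{I\in\mathcal L(\bar\zeta)}\
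\sum_{\iota:\ \alpha_I\circ\iota\text{ injective}}
\one_A\big((V_I(w_I)-T\one)\circ\iota\big).
\]
Then \eqref{b2} follows from \eqref{Phi}, and $\Gamma_T(\R^D)\le e^{cT}$.

By Lemma \ref{local} and Markov's inequality there is $\theta_0$ such that, for real
$\vartheta$ with $|\vartheta|>\theta_0$ and for every $F$, the cells $J$ with
$|\widehat{F_J}(\vartheta)|\le\gamma$ have total $F$-mass at least $2\beta$. Those
among them which meet $[2\kappa,1/\kappa]$ form a selection. Now let
$\theta\in\R^D$ have a coordinate $\theta_l$ with $|\theta_l|>\theta_0$. Given
$\bar\zeta$, the durations are independent with laws $F_J$, and the $D$ lines are
disjoint. So the conditional characteristic function of $V_I(w_I)\circ\iota$ at
$\theta$ is a product over durations. By richness, the line of $\iota(l)$
contributes at least $c_1T$ factors of modulus at most $\gamma$. Thus
$|\widehat{\Gamma_T}(\theta)|\le e^{cT}\gamma^{c_1T}=e^{-2cT}$.
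\end{proof}

Under an eternal law, say that $\iota$ is \emph{unrelated at time $t$} if
$\alpha_{s,t}\circ\iota$ is injective for all $s<t$.

\begin{lemma}\label{density}
Assume \eqref{cramer}, and let $\eps>0$. There is $K<\infty$ such that for every
eternal law $\PP$ and every $t$ one can find $G\in\mathcal G_t$ with
$\PP(G)\ge1-\eps$ and the following property. For all $D$ and $\iota$, the measure
\[
\PP\{G,\ \iota\text{ is unrelated at }t,\ r(t)\circ\iota\in\cdot\,\}
\]
has a Lebesgue density whose norm in $L^2(\R^D)$ is at most $K$.
\end{lemma}

\begin{proof}
Let $H^{(j)}$ be the event $H_{T_j}$ for the path on $[-2T_j,-T_j]$. By Lemma
\ref{calm} and \eqref{b1} we can fix $T_0$, independently of $\PP$, so that
$G:=\bigcap_{j\ge0}H^{(j)}$ has probability at least $1-\eps$. Time shifts of eternal
laws are eternal, so we may take $t=-T_0$. Put
\[
\mu_j:=\sum_\iota\PP\Big\{\bigcap_{l\ge j}H^{(l)},\ \iota\text{ is unrelated at }-T_j,\
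r(-T_j)\circ\iota\in\cdot\,\Big\}.
\]
These measures have mass at most $d!$. By the Markov property and \eqref{b2},
$\mu_j\le\mu_{j+1}*\Gamma_{T_j}$.

Let $g\in L^2(\R^D)$ be a probability density, and put $u_j:=\|\mu_j*g\|_2$, so that
$u_j\le d!\,\|g\|_2$. Apply Plancherel's theorem to $\mu_{j+1}*g*\Gamma_{T_j}$, and
split the integral at $|\theta|=\theta_0$. By \eqref{b3},
\begin{equation}\label{LY}
u_j\le e^{-2cT_j}u_{j+1}+Be^{cT_j},\qquad B:=d!\,(\theta_0/\pi)^{D/2}.
\end{equation}
Since $T_0+\cdots+T_{j-1}=T_j-T_0$, iteration gives
$u_0\le Be^{2cT_0}\sum_{j\ge0}e^{-cT_j}$. This bound does not depend on $g$. Let $g$
run through an approximate identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Proof of \textup{(a)}.}
Choose a guide in every class. Suppose that the starting points of two of these
guides are within $\eta$ of each other, modulo translations. By Lemma \ref{steer}, a
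limit point of translates of the first guide then lies in both classes, so the
classes coincide. As $\mathcal K$ is compact modulo translations, there are finitely
many classes.

For every $x$ the set $\mathcal R(x)$ contains a class. Hence some move from $x$ ends
in a translate of the ball $O^*$ of that class. By \eqref{open} and Lemma
\ref{star}(i), the probability of entering a class is bounded away from zero near
$x$, and therefore on compact subsets of $\X_+$. By L\'evy's zero--one law, on the
event that no class is entered, $Z(n)$ a.s.\ leaves every compact set for good as
$n\to\infty$. By tightness this event has probability zero.

\medskip\noindent\emph{Proof of \textup{(b)} under \eqref{cramer}.}
Fix a class $C$ of rank $D$, and let $\mathcal E$ be the set of eternal laws whose
marginals are carried by $C$. For an itinerary $I$ of rank $D$, let $\iota_I$
enumerate $\alpha_I([d])$. Under $\PP\in\mathcal E$, almost surely,
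\begin{equation}\label{unrel}
\text{if }(I,w)\text{ is a move of rank }D\text{ from }Z(t),
\text{ then }\iota_I\text{ is unrelated at }t.
\end{equation}
For otherwise a piece of the past, followed by $(I,w)$, would be a move of rank less
than $D$ from a point of $C$.

\smallskip\noindent\emph{Step 1: a Doeblin bound.}
Take a compact set $\mathcal K_0\subset\X_+$ to which all marginals of eternal laws
give mass at least $3/4$. By Lemma \ref{star}, \eqref{open}, compactness and Lemma
\ref{basic}(i), there are $t_1,n_1,c_2>0$ such that from every point of
$C\cap\mathcal K_0$, with probability at least $4c_2$, the itinerary in $(0,t_1]$ has
rank $D$ and length at most $n_1$. Let $\PP\in\mathcal E$. Let $E$ be the
intersection of this event with $\{Z(0)\in\mathcal K_0\}$ and with the event $G$ of
Lemma \ref{density} for $t=0$ and $\eps=1/4$. Then $\PP(E)\ge2c_2$.

If the itinerary is $I$, then by \eqref{Phi} $Z(t_1)=\Psi_I(r(0)\circ\iota_I,w_I)$ for
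a fixed map $\Psi_I$. Here $w_I$ is read from the array driving the rings after time
$0$; it has law $Q_I$ and is independent of $\mathcal G_0$. Let $\ell$ be Lebesgue
measure on a cube in $\R^D$ that contains all $D$-dimensional coordinate projections
of $\mathcal K_0$. Let $\lambda$ be the sum, over the finitely many possible $I$, of
the images of $\ell\otimes Q_I$ under $\Psi_I$. By \eqref{unrel}, Lemma \ref{density}
and the Cauchy--Schwarz inequality, $\PP\{E,Z(t_1)\in A\}\le K_1\lambda(A)^{1/2}$.
Neither $K_1$ nor the finite measure $\lambda$ depends on $\PP$. Shifting time, we
obtain for all $\PP\in\mathcal E$, all $t$ and all Borel sets $A$
\begin{equation}\label{doeblin}
\PP\{Z(t)\in A\}\ge1-c_2\quad\Longrightarrow\quad\lambda(A)\ge(c_2/K_1)^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: all laws in $\mathcal E$ are stationary.}
Let $\PP,\PP'\in\mathcal E$ have marginals $\nu_t,\nu_t'$. On $\sigma(Z(u),u\ge t)$,
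the density of $\PP$ with respect to $\PP+\PP'$ is
$\frac{d\nu_t}{d(\nu_t+\nu_t')}(Z(t))$. Martingale convergence as $t\to-\infty$ has
two consequences. First, in total variation,
\begin{equation}\label{tv}
\|\nu_t-\nu_t'\|\to\|\PP-\PP'\|,\qquad t\to-\infty.
\end{equation}
Second, the full density has a version that is measurable with respect to
$\mathcal T:=\bigcap_t\mathcal G_t$. So $\PP=\PP'$ if they agree on $\mathcal T$.

Given finitely many mutually singular laws in $\mathcal E$, \eqref{tv} provides a time
$t$ and disjoint sets which carry mass at least $1-c_2$ of the respective marginals.
By \eqref{doeblin}, the number of these laws is bounded by a constant. Conditioning
on an event of $\mathcal T$ of positive probability preserves $\mathcal E$. Hence
$\mathcal T$ consists of finitely many atoms under each $\PP\in\mathcal E$, and $\PP$
is a finite mixture of laws in $\mathcal E$ that are trivial on $\mathcal T$. Distinct
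laws of this kind differ on $\mathcal T$, so they are singular, and there are finitely
many of them. The time shifts permute this finite set. Since the group $\R$ is
divisible, it acts trivially on every finite set. So these laws, and their mixtures,
are stationary.

\smallskip\noindent\emph{Step 3: $\mathcal E$ has at most one element.}
Otherwise, by Step 2 and \eqref{tv}, $C$ carries stationary laws $\pi,\pi'$ with
$\pi(A)=1$ and $\pi'(A)=0$ for some Borel set $A$. Put
\[
f(x):=\PP_x\{Z(t)\in A\text{ for almost all sufficiently large }t\}.
\]
Then $f=1$ $\pi$-a.e.\ and $f=0$ $\pi'$-a.e. The function $f$ is invariant under
translations, and so extends to $\X$. By the Markov property,
\begin{equation}\label{harm}
\text{if }f(x)=1,\text{ then }f(\Phi_I(x,w))=1\text{ for }Q_I\text{-a.e. }w
\text{ such that }(I,w)\text{ is a move from }x.
\end{equation}
The same holds with $0$ in place of $1$.

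Use the notation of Lemma \ref{star}, with $J^*=\alpha_{I^*}([d])$. For $y\in O^*$,
the $Q_{I^*}$-average of $f(\Phi_{I^*}(y,w))$ over $w\in N^*$ depends only on the
coordinates $y|_{J^*}$. Denote it by $g(y|_{J^*})$. It equals $f(y)$ whenever
$f(y)\in\{0,1\}$. We show that $\{g=1\}$ has Lebesgue density one at $x^*|_{J^*}$. The
same argument for $\pi'$ shows this for $\{g=0\}$, which is a contradiction.

Take a move of rank $D$, with itinerary $I$, from a point of the support of $\pi$. Let
$O$ be a small compact neighbourhood of that point. By \eqref{open}, \eqref{harm} and
Fubini's theorem there is $w$ such that $(I,w)$ is a move from all $z\in O$ and
$f(\Phi_I(z,w))=1$ for $\pi$-a.e.\ $z\in O$. This endpoint depends only on the
coordinates $z\circ\iota_I$ of $z$. By \eqref{unrel} and Lemma \ref{density} with
$\eps\to0$, these coordinates have an absolutely continuous law under
$\pi(\cdot\cap O)$. So the set
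\[
U:=\{z\circ\iota_I:\ z\in C\cap O,\ f(\Phi_I(z,w))=1\}\subset\R^D
\]
has positive Lebesgue measure. Let $v_0\in U$ be a density point, and let $x\in C$ be
the corresponding endpoint. Write $\alpha_I=\iota_I\circ\psi$ with $\psi:[d]\to[D]$.
Then $f(x+v\circ\psi)=1$ for all $v\in U-v_0$.

Let $\varrho\le\varrho(x)$ be less than half the radius of $O^*$, and put
$U_\varrho:=(U-v_0)\cap[-\varrho,\varrho]^D$. For small $\eps$, take the move
$(I',w')$ given by Lemma \ref{star}(ii). By compactness it remains a move from the
whole closed $\varrho$-ball around $x$ when $w'$ is slightly changed. So, by
\eqref{harm} and Fubini's theorem, there is a point $y$ within $2\eps$ of $x^*$ such
that
\[
f(y+v\circ\psi\circ\alpha_{I'})=1\qquad\text{for a.e. }v\in U_\varrho .
\]
These configurations lie in $O^*$. Further, $II'I^*$ is the itinerary of a move from a
point of $C$, so it has rank $D$. This means that $\psi\circ\alpha_{I'}$ maps $J^*$
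bijectively onto $[D]$. Thus, up to a null set, $\{g=1\}$ contains a copy of
$U_\varrho$ with permuted coordinates, shifted by $y|_{J^*}$. Letting $\eps\to0$, we
get
\[
\mathrm{Leb}\big(\{g=1\}\cap(x^*|_{J^*}+[-\varrho,\varrho]^{J^*})\big)
\ge\mathrm{Leb}(U_\varrho).
\]
The right-hand side is $(1+o(1))(2\varrho)^D$ as $\varrho\to0$, as required.

\smallskip\noindent\emph{Step 4: convergence.}
Let $x_n\to x$ in $\X_+$, and drive all these systems by the same array. By
\eqref{open}, almost surely,
\begin{equation}\label{feller}
\text{for each }k,\text{ the first }k\text{ transitions eventually agree and the
configurations converge.}
\end{equation}
If no coordinate of $x$ equals $t$, there is a.s.\ no ring at time $t$. Hence
$P_t(\cdot,dy)$ is weakly continuous at such $x$.

Let $x\in C\cap\X_+$ and $t_n\to\infty$. Along a subsequence, the law of $Z(t_n-k)$
converges to a law $\nu_{-k}$ on $C\cap\X_+$ for every integer $k\ge0$. By Lemma
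\ref{basic}(ii), the $\nu_{-k}$ form a tight family, and the residual times have no
atoms under them. Therefore $\nu_{-k-1}P_1=\nu_{-k}$, and these are marginals of a law
in $\mathcal E$. By Steps 2 and 3, $\nu_0$ is the unique stationary law on $C$. This
proves convergence for $x\in C$. The general case follows from (a) and the Markov
property.

\medskip\noindent\emph{Proof of \textup{(b)} for rank one.}
Start in a class $C$ of rank one, and let $n^*$ be the length of $I^*$. Begin a trial
whenever the configuration lies in a translate of $O^*$ and no trial is in progress.
The trial consists of the next $n^*$ rings. It succeeds if they follow $I^*$ with
durations $w\in N^*$. By Lemma \ref{star}(i), neither the probability of success nor
the law of $w$ given success depends on the past. By Lemma \ref{star}(ii) and
\eqref{open}, a translate of $O^*$ is reached in bounded time with probability bounded
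away from zero, uniformly on compact subsets of $C\cap\X_+$. As in (a), tightness shows
that there are infinitely many trials. It also shows that their mean number up to time
$t$ grows linearly. The same then holds for the successes.

After the $k$th success the due times are $\sigma_k\one+V_{I^*}(w)$. Here $\sigma_k$ is
the due time of the common ancestor, which is known when the trial begins. The trial
ends at a time $\sigma_k'$, and $\sigma_k'-\sigma_k$ is a bounded nonnegative function
of $w$. So the evolution from $\sigma_k'$ on, with time measured from $\sigma_k$, is
independent of $\sigma_1,\ldots,\sigma_k$, and its law depends neither on $k$ nor on
$x$. In particular, $(\sigma_k)$ is a delayed renewal process. Its increments have a
finite mean $\mu$ by the elementary renewal theorem. They have a continuous law,
because each equals one of countably many nonempty sums of entries of $\zeta$.

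For bounded continuous $\phi$ put
$g(u):=\E_x[\phi(Z(\sigma_1+u));\ \sigma_1'\le\sigma_1+u<\sigma_2']$. This function is
right-continuous, and on $[0,\infty)$ it has a nonincreasing integrable majorant. So it
is directly Riemann integrable, and the key renewal theorem gives
\[
\E_x\phi(Z(t))=\sum_k\E_x\,g(t-\sigma_k)+o(1)\ \to\ \frac1\mu\int_0^\infty g(u)\,du .
\]
By tightness, $Z(t)$ has a limit law, which does not depend on $x\in C$. It is
stationary by the continuity argument of Step 4, and it is then the only stationary law
on $C$. Now use (a) as before.

\medskip\noindent\emph{Proof of \textup{(c)}.}
Let $s_k$ be the maximum over $e$ of the $k$th term in \eqref{dri}. For integers
$L>R+1\ge2$, Lemma \ref{basic}(i) gives
\[
\E_x\sum_{n:\,S_n\le t-L}\ \sup_{|u|\le R}|X_n(t+u-S_n)|\wedge1
\ \le\ (2R+3)\Lambda\sum_{k\ge L-R-1}s_k ,
\]
and the same bound holds for the stationary process. So the series for $Y^{\pi^x}$
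converges locally uniformly a.s. Moreover, as $L\to\infty$, the contribution of the
rings before $t-L$ tends to zero in probability, locally uniformly in $u$ and uniformly
in $t$. By the converging-together theorem \cite[Theorem 4.2]{Bil}, it suffices to prove
convergence of the sums over the rings after $t-L$, for fixed $L$.

Let $t_n\to\infty$. By (b) and Skorokhod's representation we may assume that $Z(t_n-L)$
converges a.s.\ to a variable with law $\pi^x$. From then on, use the same arrays
$\zeta$ and $(X_{k,e})$ for all systems. By \eqref{feller}, on each compact interval we
eventually have the same finitely many summands, with converging time shifts. Time
shifts act continuously on $D(\R)$ \cite[Lemma 5.2]{IMM}, and addition is continuous at
summands without common discontinuities \cite[Theorem 4.1]{Whi2}. In the limit system
the difference of two ring times has no atoms, by \eqref{A} and Lemma \ref{basic}(ii),
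and it is independent of $(X_{k,e})$. Since each path has countably many jumps, there
are a.s.\ no common discontinuities.
\end{proof}

\section{Proof of Theorem \ref{counter}}\label{seccounter}

The system consists of two units. Unit $i\in\{1,2\}$ has clocks $A_i,B_i,C_i$ and bits
$f_i,s_i$. The mode is $(f_1,f_2,s_1,s_2)$, and $\mathcal A_1:=\{s_1=1\}$. The rules are:
\begin{itemize}
\item when $A_i$ rings, set $f_i:=0$ and restart $A_i$ and $C_i$;
\item when $C_i$ rings, set $f_i:=1$ and restart $C_i$;
\item when $B_i$ rings, set $s_i:=f_i$ and restart $B_i$ with a law that depends on the
new value of $s=(s_1,s_2)$.
\end{itemize}
So each unit has six laws: one for $A_i$, one for $C_i$ and four for $B_i$. Between two
rings of $A_i$ only the first ring of $C_i$ matters, and we ignore the others.

The laws will be limits of discrete ones. A \emph{lattice system} has meshes
$\eps_1,\eps_2\in\{1,\frac12,\frac14,\ldots\}$. The durations of $A_i$ and $B_i$ lie in
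$\eps_i\Z\cap(0,2)$, and those of $C_i$ lie in $\eps_i(\Z+\frac12)\cap(0,2)$. We start it
from a vector in $(0,2)^6$ with no dyadic rational differences, so that no ties occur.
The \emph{phase} $\varphi_i$, defined as the fractional part of
$(\tau_{B_i}-\tau_{A_i})/\eps_i$, is conserved. So is the \emph{type}
$\sigma=(\sigma_1,\sigma_2)$, where $\sigma_i:=\one_{\{\varphi_i>1/2\}}$.

Clock $B_i$ rings on a fixed grid of mesh $\eps_i$. At a point of this grid after time
$2$, the time since the last ring of $A_i$ is $(k+\varphi_i)\eps_i$ for an integer $k$.
If the duration drawn for $C_i$ at that ring was $(l+\frac12)\eps_i$, then
$f_i=\one_{\{l<k+\sigma_i\}}$. At the grid points record $k$, $l$, the current duration of
$A_i$, the number of grid steps until $B_i$ rings, and $s_i$. Group the records of both
units by the periods of the coarser grid. This gives a finite Markov chain. Its
transition matrix depends on the initial vector only through $\sigma$, and it is
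polynomial in the probabilities that define the laws.

Say that unit $i$ \emph{leads} if, for every type $\sigma$ and every stationary law of
the corresponding chain, the mean time average of $s_1$ differs from $\sigma_i$ by less
than $1/4$. Limits of stationary laws of finite chains are stationary. Hence, for fixed
meshes, leading is preserved by small changes of the probabilities. Ces\`aro limits are
stationary as well. So if unit $i$ leads, there are $\eps_0>0$ and $L_0$ such that, for
all initial states,
\begin{equation}\label{lead}
\Big|\frac1T\int_0^T\E s_1(t)\,dt-\sigma_i\Big|\le\frac14-\eps_0,\qquad T\ge L_0 .
\end{equation}

\begin{lemma}\label{hand}
Suppose that one unit of a lattice system leads. Arbitrarily close to its twelve laws in
the Prokhorov metric there is a lattice system in which the other unit leads. The former
leader has a smaller mesh than before, and the largest atom of each of its laws is at
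most $2/3$ of what it was. The other unit keeps its mesh.
\end{lemma}

\begin{proof}
Suppose that unit 1 leads. The other case is the same, with $s_1$ still the observed bit.
We make three changes, each arbitrarily small.

\smallskip\noindent\emph{Step 1: nondegeneracy.}
If every admissible duration has positive probability, each of the four chains has a
unique stationary law, since a long run of shortest durations leads to one fixed state.
Let $m_{\sigma,s}$ be the stationary rate, for type $\sigma$, of those restarts of $B_1$
which use the law with index $s$. The determinant of the $4\times4$ matrix
$(m_{\sigma,s})$ is a rational function of the probabilities. If all durations take their
shortest values, then eventually $s=\sigma$. So near these degenerate laws the matrix is
close to $\eps_1^{-1}$ times the identity, and the determinant is not identically zero.
After a small change, all admissible durations have positive probability, the determinant
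is nonzero, and unit 1 still leads. Call this the old system.

\smallskip\noindent\emph{Step 2: passing on the lead.}
Take $\eps_0$ from \eqref{lead} for the old system, and fix $N>4/\eps_0$. Choose
$v\in\R^4$ such that
\[
\sum_sm_{\sigma,s}v_s=\begin{cases}1,&\sigma_1=\sigma_2,\\ N,&\sigma_1\ne\sigma_2.\end{cases}
\]
Let $Q$ be a large power of two, $\delta:=\eps_1/Q$, and let $q>0$ be small. Lengthen all
durations of $C_1$ by $\delta/2$. Lengthen a duration of $B_1$ with index $s$ by $\delta$
with probability $qv_s^+$, and shorten it by $\delta$ with probability $qv_s^-$. This is a
lattice system with meshes $\delta,\eps_2$.

The old phase $\varphi_1$ now moves between $Q$ equidistant positions $l\in\Z/Q\Z$ on the
circle. Between its jumps the system behaves as the old system of type
$\sigma(l)=(\sigma_1(l),\sigma_2)$, where $\sigma_1(l)$ indicates whether
$\varphi_1>\frac12+\frac1{2Q}$. The positions form two arcs $E_=$ and $E_{\ne}$, on which
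$\sigma_1(l)=\sigma_2$ and $\sigma_1(l)\ne\sigma_2$, respectively. Each arc has $Q/2+O(1)$
points.

Fix $Q$ and a type of the new system. Take any sequence $q\to0$ and any stationary laws of
the corresponding chains. Along a subsequence, the fraction of time spent at position $l$
converges to some $\pi_l$. A time interval of fixed length $L$ contains no jump of the
phase with probability tending to one. Also, the mean time averages of the old system over
such an interval converge as $L\to\infty$, uniformly in the initial state. Letting first
$q\to0$ and then $L\to\infty$, we draw two conclusions. First, the mean of $s_1$ is
asymptotically within $\frac14-\eps_0+\pi(E_{\ne})$ of $\sigma_2$. Second, the rate of
jumps from $l$ to $l\pm1$, divided by $q$, tends to $\pi_lR_l^\pm$, where
$R_l^\pm:=\sum_sm_{\sigma(l),s}v_s^\pm$.

By stationarity the net flow
\begin{equation}\label{flow}
J=\pi_lR_l^+-\pi_{l+1}R_{l+1}^-
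\end{equation}
does not depend on $l$. Summing over $l$ gives $1\le QJ\le N$. The number
$\lambda:=\max_lR_l^-/R_l^+$ is less than one and does not depend on $Q$. By \eqref{flow},
$\max_l\pi_lR_l^+\le J/(1-\lambda)$. As $R_l^+\ge1$, it follows that
$\max_l\pi_l=O(1/Q)$. Summing \eqref{flow} over each arc now gives
\[
\pi(E_=)=QJ/2+O(1/Q),\qquad N\pi(E_{\ne})=QJ/2+O(1/Q).
\]
Hence $\pi(E_{\ne})\le1/N+O(1/Q)<\eps_0/2$ for large $Q$. For such $Q$ and all small $q$,
unit 2 leads.

\smallskip\noindent\emph{Step 3: splitting the atoms.}
Write $\eps_1,\eps_2$ for the current meshes, and take $L_0,\eps_0$ from \eqref{lead} with
$i=2$. Let $\delta:=\eps_1/Q$ for a new large power of two $Q$. With independent fair signs,
add $\pm\delta$ to each duration of $A_1$ and $B_1$, and $\pm\delta/2$ to each duration of
$C_1$. This is a lattice system with meshes $\delta,\eps_2$, and every atom of the laws of
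unit 1 has been halved.

A time interval of length $L_0$ contains a bounded number of rings, so the added terms move
its ring times by $O(\delta)$. They leave the order of the rings within each unit, and the
order of the rings of $B_1$ and $B_2$, unchanged unless, at the start of the interval,
\[
\mathrm{dist}\big(\tau_{B_1}-\tau_{A_1},\tfrac12\eps_1\Z\big)\le K_2\delta
\quad\text{or}\quad
\mathrm{dist}\big(\tau_{B_1}-\tau_{B_2},(\eps_1\wedge\eps_2)\Z\big)\le K_2\delta .
\]
Here $K_2$ does not depend on $Q$. Modulo the indicated lattices, these two differences
perform simple symmetric random walks on cycles whose lengths are proportional to $Q$. The
first steps at the restarts of $A_1$ and $B_1$, and the second at those of $B_1$. There are
boundedly many steps per unit time, and successive steps are at most $2$ apart in time. So
the exceptional starting times have long-run frequency $O(1/Q)$. For all other intervals,
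\eqref{lead} holds with $T=L_0$ up to an error $O(\delta)$. Hence unit 2 still leads when
$Q$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Start with meshes $1,1$, with all durations of $A_i$ and $B_i$ equal to $1$, and with those
of $C_i$ equal to $1/2$. Then eventually $s_1=\sigma_1$, so unit 1 leads. Lemma \ref{hand}
yields lattice systems $\mathbf F_1,\mathbf F_2,\ldots$ whose leaders $i_k$ alternate. If the
changes are small enough, both the meshes and the largest atom $a_k$ of the laws of
$\mathbf F_k$ tend to zero.

Let $\eps^{(k)}$ be the smaller mesh of $\mathbf F_k$. Let $\Omega_k$ be the set of
$\tau\in(0,2)^6$ all of whose differences $\tau_j-\tau_l$, $j\ne l$, are not dyadic rationals
and are at distance at least $2^{-k}\eps^{(k)}$ from $\frac12\eps^{(k)}\Z$. The complement of
$\Omega_k$ has measure $O(2^{-k})$. Once $\mathbf F_k$ is constructed, choose $T_k\ge k$ for
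which \eqref{lead} holds. Then choose $\eta_k>0$ such that every system whose laws are within
Prokhorov distance $\eta_k$ of those of $\mathbf F_k$ has the following two properties.
\begin{itemize}
\item Its laws have no atom larger than $a_k+2^{-k}$.
\item If its laws are continuous and it starts from $\tau\in\Omega_k$, then
$T_k^{-1}\int_0^{T_k}\E s_1(t)\,dt$ is within $1/3$ of the type $\sigma_{i_k}$ of $\tau$ in
$\mathbf F_k$.
\end{itemize}
The second property holds for small $\eta_k$ because $\mathbf F_k$ uses boundedly many
durations up to time $T_k+1$, and because, for $\tau\in\Omega_k$, the due times of its running
clocks are uniformly separated. Each of these durations can be coupled to within $2\eta_k$,
except with probability $2\eta_k$.

Make all later changes so small that the laws converge and stay within $\eta_k$ of
$\mathbf F_k$ for every $k$. The limit laws are continuous and are carried by $(0,2)$. By the
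Borel--Cantelli lemma, almost every $\tau$ belongs to $\Omega_k$ for all large $k$. For the
indices $k$ with $i_k=1$, the types $\sigma_1$ are binary digits of $\tau_{B_1}-\tau_{A_1}$
modulo $1$, at distinct positions. For almost every $\tau$, both values occur infinitely often
among these digits. This proves the first assertion.

For the second, let $X^e:=\one_{[0,1)}$ if $e$ is a ring of $B_1$ after which $s_1=1$, and let
$X^e:=0$ otherwise. Keep the total change so small that the four laws of $B_1$ have means in
$[0.9,1.1]$. Let $n(T)$ be the mean number of such rings up to time $T$. Then
$\int_0^T\E Y(t)\,dt=n(T)+O(1)$. Summing the durations drawn for $B_1$ at these rings shows that
$\int_0^T\E s_1(t)\,dt$ lies between $0.9\,n(T)-O(1)$ and $1.1\,n(T)+O(1)$. Since
$\frac1{3\cdot0.9}<\frac2{3\cdot1.1}$, the means $\E Y(t)$ do not converge. By Lemma
\ref{basic}(i) the variables $Y(t)$ are uniformly integrable, so they do not converge in
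distribution.
\end{proof}

\end{document}
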